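# Nonstandard squares in words: the Abelian exponent is the sum-difference exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Kociumaka, Radoszewski, Rytter and Waleń conjectured that the maximum number of nonequivalent Abelian squares in a word of length $n$ is $\Theta(n^{3/2})$. We disprove this. For every alphabet size $\sigma\ge2$ the maximum is $n^{\alpha+o(1)}$, where $\alpha>1.77898$ is the Katz–Tao sum-difference exponent.

We also close the other two remaining gaps from their paper. For $n\ge\sigma$, the maximum number of nonequivalent order-preserving squares is $\Theta(\sigma n)$. For $n\ge\sigma!$, the maximum number of distinct parameterized squares is $\Theta(g(\sigma)\sqrt{\sigma\log\sigma}\,n)$, where $g$ is Landau's function.

## 1. Introduction

Two words are:

- *Abelian equivalent* if they have the same Parikh vector (vector of letter counts);
- *parameterized equivalent* if a bijection between their letter sets maps one to the other;
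- *order-preserving equivalent* if an increasing such bijection exists.

A square of each type is a word $uv$ with $u,v$ nonempty and equivalent. Following [KRRW], let $SQ(n,\sigma)$ be the maximum number of squares, distinct as words, in a word of length $n$ over a $\sigma$-letter alphabet. Let $SQ'(n,\sigma)$ be the maximum number of pairwise nonequivalent squares. A subscript indicates the type. A *fragment* is an occurrence of a subword.

### Previous results

**Abelian squares.** For $\sigma\ge2$, [KRRW] proves $SQ_{\rm Abel}(n,\sigma)=\Theta(n^2)$ and
$$\Omega(n^{3/2})\le SQ'_{\rm Abel}(n,\sigma)\le n^{11/6},$$
and conjectures that the lower bound is tight. These are also the bounds listed in [HTNIBR, Table 1].

The *sum-difference exponent* $\alpha$ is the least number such that every finite nonempty $G\subset\mathbb Z^2$ satisfies
$$|\{a-b\}|\le\max\big(|\{a\}|,|\{b\}|,|\{a+b\}|\big)^\alpha,$$
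where $(a,b)$ ranges over $G$. Replacing $\mathbb Z$ by $\mathbb Q$ or $\mathbb R$ gives the same constant.

Katz and Tao [KT] proved $\alpha\le11/6$, and Lemm [Le] proved $\alpha>1.77898$. A recent computer-assisted preprint of Farnamfar [F], improving on work of Tomar, gives $\alpha<1.82635$. The upper-bound argument of [KRRW] gives $SQ'_{\rm Abel}(n,\sigma)\le n^\alpha$, so it inherits such improvements. In the other direction, [KRRW] remarks that the known sum-difference example does not seem to adapt to words.

**Order-preserving squares.** Gawrychowski, Ghazawi and Landau [GGL] proved the tight bound $O(\sigma n)$ for $SQ_{\rm op}$. It also bounds $SQ'_{\rm op}$, which [KRRW] conjectures to be $\Theta(n)$ independently of $\sigma$.

**Parameterized squares.** Hamai et al. [HTNIBR] proved $SQ'_{\rm param}(n,\sigma)<\sigma n$ and showed that this order is attained. For $SQ_{\rm param}$, the best bounds were $\Omega(\sigma n)$ and $\sigma!\,\sigma n$ [GGL, HTNIBR].

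### New results

**Theorem 1.** As $n\to\infty$, uniformly in $\sigma\ge2$,
$$SQ'_{\rm Abel}(n,\sigma)=n^{\alpha+o(1)}.$$
In particular, for every sufficiently large $n$, some binary word of length $n$ contains more than $n^{1.77898}$ nonequivalent Abelian squares.

The lower bound is the new part. We do not determine the numerical value of $\alpha$. The theorem shows that finding the Abelian exponent, even for binary words, is exactly that problem. We prove the corresponding statement for all Abelian powers.

**Theorem 2.** For $2\le\sigma\le n$, we have $SQ'_{\rm op}(n,\sigma)\ge\sigma n/324$. Hence $SQ'_{\rm op}(n,\sigma)=\Theta(\sigma n)$.

Let $g(\sigma)$ be the largest order of a permutation of $\sigma$ elements. Landau [La] proved that $\ln g(\sigma)\sim\sqrt{\sigma\ln\sigma}$.

**Theorem 3.** For all $\sigma\ge2$ and all $n$,
$$SQ_{\rm param}(n,\sigma)=O\big(g(\sigma)\sqrt{\sigma\log\sigma}\;n\big).$$
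A matching lower bound holds whenever $n\ge\sigma!$. Both implied constants are absolute.

## 2. Abelian squares and powers

Fix $k\ge2$. An *Abelian $k$-th power* is a concatenation of $k$ nonempty Abelian equivalent words. Let $P_k(n,\sigma)$ be the maximum number of nonequivalent Abelian $k$-th powers in a word of length $n$ over $\sigma$ letters.

For a finite set $A\subset\mathbb Z^m$, put
$$D_k(A)=\{d:\ x,x+d,\dots,x+kd\in A\text{ for some }x\},$$
and define
$$\alpha_k=\sup_{A\subset\mathbb Z,\ 2\le|A|<\infty}\frac{\log|D_k(A)|}{\log|A|}\in[1,2].$$

**Theorem 4.** For fixed $k\ge2$, we have $P_k(n,\sigma)=n^{\alpha_k+o(1)}$, uniformly in $\sigma\ge2$.

A binary word is a monotone lattice path, and its Abelian $k$-th powers are the $(k+1)$-term progressions on that path. A set with many progression differences may be far too sparse to lie on a short path. We first compress such a set into a square whose side is comparable to its cardinality. We then iterate the compressed set self-similarly. The result lies on a Lipschitz graph whose Lipschitz constant does not grow with the number of iterations.

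### 2.1 Products

We begin with the standard product argument, as used in [KT, GR].

**Lemma 2.1.**

(a) Every finite $A\subset\mathbb Z^m$ satisfies $|D_k(A)|\le|A|^{\alpha_k}$.

(b) For finite $A\subset\mathbb Z$ and $t\ge1$, there is $A_t\subset\mathbb Z$ with $|A_t|=|A|^t$ and $|D_k(A_t)|\ge|D_k(A)|^t$.

(c) $\alpha_2=\alpha$.

*Proof.* For large $L$, the homomorphism $(x_i)\mapsto\sum_i x_iL^i$ is injective on any given finite subset of $\mathbb Z^m$. Applying this to $A\cup D_k(A)$ proves (a). Applying it to $A^t\cup D_k(A)^t$ proves (b).

For (c), given $A$, let $G$ consist of the pairs $(x+2d,x)$ with $x,x+d,x+2d\in A$. Its coordinate and sum projections have size at most $|A|$, and it has $|D_2(A)|$ differences. Thus $\alpha_2\le\alpha$.

Conversely, suppose $G$ has $M$ differences and its three projections have size at most $N$. Regard $G^t$ as a subset of $\mathbb Z^t\times\mathbb Z^t$, and let $A$ be the union of the progressions $2b,a+b,2a$ over $(a,b)\in G^t$. By (a), $M^t\le(3N^t)^{\alpha_2}$. Letting $t\to\infty$ gives $M\le N^{\alpha_2}$. ∎

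### 2.2 Compression into a square

Random dilation is a familiar way to compress additive configurations; see [GR]. We need a planar version in which the first coordinates are distinct. Below, $\{x\}$ denotes the fractional part of a real number $x$.

**Lemma 2.2.** Let $A\subset\mathbb Z$ have $|A|=N$ and $|D_k(A)|=M\ge2$. Put $B=(4k)^6N$ and $\rho=(4k)^{-4}$. There is a set $Q\subset\{0,\dots,B-1\}^2$ whose points have distinct first coordinates and which satisfies $|D_k(Q)|\ge\rho M/4$.

*Proof.* Choose $\theta_1,\theta_2,\beta_1,\beta_2$ independently and uniformly from $[0,1)$. Define
$$\varphi_i(a)=\lfloor B\{\theta_ia+\beta_i\}\rfloor,\qquad \delta_i(d)=\lfloor B\{\theta_id\}\rfloor,$$
and write $\varphi=(\varphi_1,\varphi_2)$ and $\delta=(\delta_1,\delta_2)$. Call $a\in A$ *isolated* if no other element of $A$ has the same value of $\varphi_1$. Let $Q$ be the image under $\varphi$ of the isolated elements.

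For each nonzero $d\in D_k(A)$, fix a progression $x,x+d,\dots,x+kd$ in $A$. The four variables $u_i=\{\theta_ix+\beta_i\}$ and $v_i=\{\theta_id\}$ are independent and uniform. Since $2k\mid B$, the event
$$u_i<\tfrac12,\quad \{Bu_i\}<\tfrac12,\quad v_i<\tfrac1{2k},\quad \{Bv_i\}<\tfrac1{2k}\qquad(i=1,2)$$
has probability exactly $\rho$. On this event there is no wraparound and no rounding carry, so
$$\varphi(x+jd)=\varphi(x)+j\delta(d)\qquad(0\le j\le k).\tag{1}$$

For $a\ne a'$, the values $\varphi_1(a)$ and $\varphi_1(a')$ are independent and uniform. The probability that some term of the progression is not isolated is therefore at most $(k+1)N/B$.

For $d'\ne d$, the equality $\delta_i(d)=\delta_i(d')$ requires $\theta_i(d-d')$ to be within $1/B$ of an integer. The probability that $\delta(d)=\delta(d')$ for some other $d'\in D_k(A)$ is therefore at most $4M/B^2\le4N^2/B^2$.

These two failure probabilities sum to at most $\rho/2$. So with probability at least $\rho/2$, equation (1) holds, all terms of the progression are isolated, and no other difference shares the value $\delta(d)$. Such differences $d$ give distinct elements $\delta(d)$ of $D_k(Q)$. Hence
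$$\mathbb E|D_k(Q)|\ge\rho(M-1)/2\ge\rho M/4.\qquad∎$$

### 2.3 From a square to a word

**Lemma 2.3.** Let $Q\subset\{0,\dots,B-1\}^2$ be nonempty with distinct first coordinates, and put $R=2B$. For each $m\ge1$, some binary word of length at most $R^{m+1}$ contains at least $(|D_k(Q)|^m-1)/2$ nonequivalent Abelian $k$-th powers.

*Proof.* Let
$$Q_m=\Big\{\sum_{i=0}^{m-1}R^iq_i:\ q_i\in Q\Big\}.$$
Adding progressions term by term shows that $\sum_iR^id_i\in D_k(Q_m)$ whenever every $d_i\in D_k(Q)$. These sums are distinct, because the coordinates of the $d_i$ lie strictly between $-R/2$ and $R/2$. Thus $|D_k(Q_m)|\ge|D_k(Q)|^m$.

Take two distinct points of $Q_m$, with difference $(\Delta x,\Delta y)$. Let $i$ be the highest index at which their digits differ. The lower digits contribute at most
$$(B-1)\frac{R^i-1}{R-1}<\frac{R^i}2$$
in absolute value to each coordinate. The two digits at index $i$ have different first coordinates. Therefore $|\Delta x|\ge R^i/2$ and $|\Delta y|\le BR^i$, so
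$$|\Delta y|\le R|\Delta x|.\tag{2}$$

Apply the injective linear map $T(x,y)=(Rx+y,Rx-y)$. By (2), when $Q_m$ is listed in increasing order of $x$, both coordinates of its image are nondecreasing. So $T(Q_m)$ lies on a lattice path with steps $(1,0)$ and $(0,1)$, of length
$$2R(x_{\max}-x_{\min})\le R^{m+1}.$$

Read this path as a binary word. The nonzero elements of $D_k(T(Q_m))$ come in pairs $\pm d$, with $d$ coordinatewise nonnegative. A progression with difference $d$ marks $k$ consecutive fragments, each with Parikh vector $d$. Different pairs give nonequivalent powers. ∎

### 2.4 Proof of Theorems 4 and 1

For the upper bound, argue as in [KRRW]. Applying Lemma 2.1(a) to the Parikh vectors of all prefixes gives $P_k(n,\sigma)\le(n+1)^{\alpha_k}$.

For the lower bound, fix $A$ as in Lemma 2.2, and take the resulting $Q$. For large $n$, apply Lemma 2.3 with the largest $m$ such that $R^{m+1}\le n$, and pad the word to length $n$. This gives
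$$\liminf_{n\to\infty}\frac{\log P_k(n,2)}{\log n}\ge\frac{\log(\rho M/4)}{\log(2(4k)^6N)}.$$
The left side does not depend on $A$. Replace $A$ by $A_t$ from Lemma 2.1(b) and let $t\to\infty$. The constants disappear, so the left side is at least $\log M/\log N$. Taking the supremum over $A$ proves Theorem 4.

Theorem 1 follows from Lemma 2.1(c) and Lemm's strict inequality $\alpha>1.77898$. ∎

### 2.5 Two consequences

Let $F'_k(N)$ be the least size of a set of integers containing $k$-term progressions with $N$ different differences. By Green and Ruzsa [GR], the arithmetic Kakeya conjecture is equivalent to
$$\lim_{k\to\infty}\lim_{N\to\infty}\frac{\log F'_k(N)}{\log N}=1.$$
By Lemma 2.1, the inner limit for $F'_{k+1}$ is $1/\alpha_k$. Theorem 4 therefore gives the following.

**Corollary 2.4.** The arithmetic Kakeya conjecture holds if and only if, for every $\varepsilon>0$, there is a $k$ such that binary words of length $n$ contain $O(n^{1+\varepsilon})$ nonequivalent Abelian $k$-th powers.

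The lower bound can also be approached throughout a single infinite word.

**Corollary 2.5.** For every $k\ge2$ and $0<\varepsilon<1$, some uniform binary morphism has an infinite fixed point in which every fragment of sufficiently large length $n$ contains $\Omega(n^{\alpha_k-\varepsilon})$ nonequivalent Abelian $k$-th powers.

*Proof.* By Theorem 4, there is a binary word $w$, starting with $0$ and of some length $L$, whose set $V$ of prefix Parikh vectors satisfies $|D_k(V)|\ge(4L)^{\alpha_k-\varepsilon}$. Define $h(a)=wa^{3L}$ for $a\in\{0,1\}$.

If $v$ is the Parikh vector of $w$, then $h$ acts on Parikh vectors by the linear map $Ez=3Lz+(z_0+z_1)v$. It satisfies $\|Ez\|_1\ge2L\|z\|_1$. Elements of $D_k(V)$ have norm at most $L/2$, so they are pairwise incongruent modulo $E\mathbb Z^2$.

By induction, $V+EV+\dots+E^{m-1}V$ consists of Parikh vectors of proper prefixes of $h^m(a)$. The sums $\sum_{i<m}E^id_i$ with $d_i\in D_k(V)$ are distinct progression differences of this set. So $h^m(a)$ contains at least $(|D_k(V)|^m-1)/2$ nonequivalent powers. Finally, every fragment of $h^\infty(0)$ of length at least $2(4L)^m$ contains some $h^m(a)$. ∎

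## 3. Order-preserving squares: proof of Theorem 2

We use letter repetition, as in [GGL], and a distant repeated letter as a marker, as in [HTNIBR]. Interleaving two increasing sequences makes the marker compatible with order-preserving equivalence.

For $\sigma<18$, a unary word gives $\lfloor n/2\rfloor\ge\sigma n/324$ nonequivalent squares. Otherwise put $m=\lfloor\sigma/18\rfloor$ and $t=\lfloor n/(18m)\rfloor$. Define a word $z$ of length $18m$ by
$$z[i]=\begin{cases}i&i\text{ odd},\\ 10m+1&i=2m,\\ i+8m+2&i\text{ even},\ i\ne2m.\end{cases}$$
It uses fewer than $\sigma$ letters, and its only repeated letter is $z[2m]=z[10m+1]$.

The letters at odd positions increase, as do those at even positions. If $i$ is even, $j$ is odd and $|i-j|\le8m$, then $z[i]>z[j]$. So the comparison of two letters at distance at most $8m$ is unchanged when both positions are shifted by the same even number.

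Form $Z$ by replacing each letter of $z$ with a block of $t$ copies. For $1\le s\le2mt$ and even $h\in[6m,8m]$, consider the fragment of $Z$ of length $2ht$ starting at $s$. Two positions in its first half lie in blocks at distance at most $8m$. Moving to the second half shifts both block indices by $h$. The fragment is therefore an order-preserving square.

Each such fragment contains position $2mt$ and all of block $10m+1$. Position $2mt$ is its only position whose letter differs from the next letter but recurs later in the fragment. The equivalence class of the fragment thus determines $s$, and its length determines $h$.

Since $t\ge n/(36m)$, we obtain
$$2mt(m+1)\ge(m+1)n/18\ge\sigma n/324$$
nonequivalent squares. Pad $Z$ to length $n$.

For the upper bound, [GGL] gives $O(\sigma n)$ distinct order-preserving squares $uv$ with $u\ne v$, and there are at most $2n$ distinct ordinary squares [FS]. ∎

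## 4. Parameterized squares: the upper bound

In Sections 4 and 5, "square" and "equivalent" have their parameterized meanings, and $g=g(\sigma)$. We may assume that $\sigma$ exceeds a large absolute constant. For bounded $\sigma$, Theorem 3 follows from the bound $2(\sigma!)^2n$ of [KRRW] and from unary words.

A word $x$ has *period* $p\ge1$ with *witness* $f$ if $f$ is a permutation of the alphabet and $x[j+p]=f(x[j])$ whenever both sides are defined. Equivalent words have the same periods. We use the following result.

**Prefix theorem [HTNIBR].** A word over $\sigma$ letters has at most $\sigma$ square prefixes that are not equivalent to any other fragment of the word.

The next lemma uses the commutation argument behind the parameterized periodicity lemmas; see [HTNIBR] and the references there.

**Lemma 4.1.** Suppose $y$ has period $p$, and a fragment $x$ of $y$ with $|x|\ge(\sigma+1)p+d$ has period $d$ with witness $h$. Then $y$ has period $d$ with witness $h$.

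*Proof.* Let $f$ witness the period $p$. Along each residue class modulo $p$, the letters of $y$ follow a cycle of $f$. So the first $\sigma p$ positions of $x$ contain every letter of $y$, and this letter set is $f$-invariant. At each of these positions,
$$f(h(x[j]))=x[j+p+d]=h(f(x[j])).$$
Thus $h$ commutes with every power of $f$ on the letters of $y$.

Write a position $j\le|y|-d$ as $j_0+ap$, where $a\in\mathbb Z$ and $j_0$ is among the first $p$ positions occupied by $x$. Then
$$y[j+d]=f^a(y[j_0+d])=f^a(h(y[j_0]))=h(y[j]).\qquad∎$$

Fix a word $w$ of length $n$, and an equivalence class $C$ of squares of length $\ell$. List the occurrences in $w$ of members of $C$ by starting position. Cut the list at every gap larger than $\ell/(4\sigma)$, and call the pieces *chains*. The last occurrence in a chain is *terminal*. Let $t(C)$ be the number of chains of $C$.

**Lemma 4.2.** Suppose a chain has at least two occurrences, and let $p$ be the least period of its members. Then consecutive occurrences are exactly $p$ apart, their union has least period $p$, and $2p\mid\ell$.

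*Proof.* Take consecutive occurrences $x,x'$ at distance $d\le\ell/(4\sigma)$. Their union has period $d$, so $p\le d$. By Lemma 4.1 with $p$ and $d$ exchanged, any witness $f$ for the period $p$ of $x$ is also a witness for the union. There is consequently an occurrence $p$ positions after $x$, so $d=p$.

The same $f$ is a witness for $x'$, and by induction for the union of the whole chain. That union has no smaller period, since it contains $x$.

Now let $e=(\ell/2)\bmod p$, and suppose $e>0$. The fragments of $x$ of length $\ell/2$ at offsets $0$, $\ell/2$ and $e$ are equivalent. Hence the prefix of $x$ of length $\ell/2+e\ge2\sigma p+e$ has period $e$. By Lemma 4.1, so does $x$, contradicting $e<p$. ∎

Put $H=\sqrt g$. Call a chain *light* if it has at most $H$ occurrences, and *heavy* otherwise.

### 4.1 Light chains

Each class contains at most $\sigma!$ words. The number of distinct words in light chains is therefore at most
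$$H\sum_C\min(t(C),\sigma!)=H\sum_{x\text{ terminal}}\min\Big(1,\frac{\sigma!}{t([x])}\Big),\tag{3}$$
where $[x]$ is the class of $x$.

Fix a starting position. At most $\sigma$ terminal squares starting there have lengths in any interval $[L,L+L/(4\sigma)]$. Indeed, by terminality, none has a second equivalent occurrence inside the longest of them, so the prefix theorem applies. Since $(1+1/(4\sigma))^{4\sigma}\ge2$, at most $b=4\sigma^2$ have lengths in $[L,2L]$.

List the terminal squares at this position as $x_0,x_1,\dots$ in decreasing order of length. Then $|x_{j+b}|<|x_j|/2$, so both halves of $x_j$ begin with a word equivalent to $x_{j+b}$. Inductively, $w$ contains $2^a$ disjoint fragments equivalent to $x_{ab}$.

Whether an occurrence of length $\ell$ is terminal is determined by the equivalence class of the $2\ell$ letters starting there, when these exist. So for $j\ge(a+1)b$, each of these $2^a$ fragments begins with a terminal occurrence of $[x_j]$. Thus $t([x_j])\ge2^a$.

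The contribution of this position to the sum on the right of (3) is at most
$$b\Big(1+\sum_{a\ge0}\min(1,\sigma!/2^a)\Big)=O(\sigma^3\log\sigma).$$
Light chains therefore contain $O(\sqrt g\,\sigma^3\log\sigma\cdot n)=O(gn)$ distinct words.

### 4.2 Heavy chains

A *run* is a fragment $R$ of $w$, with least period $p$ and $|R|\ge Hp$, that cannot be extended by a letter on either side while keeping period $p$. By Lemma 4.2, every heavy chain lies in such a run, and the length of its squares is a multiple of $2p$.

A witness has order at most $g$, so $R$ contains at most $pg$ distinct words of any given length. It thus contains at most $g|R|/2$ distinct words whose lengths are positive multiples of $2p$.

Runs that are equal as words contribute the same squares. Let $\mu(R)$ be the number of runs equivalent to $R$. The number of distinct words in heavy chains is at most
$$\frac g2\sum_R|R|\min\Big(1,\frac{\sigma!}{\mu(R)}\Big).\tag{4}$$

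Distinct runs $R,R'$ with least periods $p\ge p'$ overlap in fewer than $2\sigma p$ positions. Otherwise, Lemma 4.1 shows that a witness for $R'$ also witnesses period $p'$ in $R$. Then $p=p'$ and $R\cup R'$ has period $p$, contradicting maximality.

Call a position *central* in $R$ if at least $|R|/4$ positions of $R$ lie on each side of it. At least $|R|/3$ positions are central.

Suppose $i$ is central in distinct runs $R,R'$ with least periods $p\ge p'$. Their overlap has length at least $\min(|R|,|R'|)/2$. Since $|R|\ge Hp\ge4\sigma p$, it follows that $|R'|<4\sigma p$. So $R'$, together with its two neighbouring positions, lies in $[i-4\sigma p,i+4\sigma p]$.

Put $K=\lfloor H/(16\sigma)\rfloor$. The translates of this interval by $4\sigma pa$, for $0\le a<K$, lie in $R$ and carry equivalent words. The corresponding translates of $R'$ are therefore $K$ disjoint runs equivalent to $R'$. The same holds inside every fragment equivalent to $R$.

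List the runs in which $i$ is central as $R_0,R_1,\dots$ in decreasing order of length. By induction, $\mu(R_j)\ge K^j$. Hence (4) is at most
$$\frac{3gn}2\sum_{j\ge0}\min(1,\sigma!/K^j)=O\Big(gn\,\frac{\log\sigma!}{\log K}\Big)=O\big(gn\sqrt{\sigma\log\sigma}\big),$$
using Landau's estimate. Together with Section 4.1, this proves the upper bound in Theorem 3. ∎

## 5. Parameterized squares: the lower bound

We nest $\Theta(\sqrt{\sigma\log\sigma})$ periodic constructions, each contributing $\Omega(gn)$ squares. Random witnesses keep these squares distinct.

Write $g$ as a product of powers $q$ of distinct primes. Their sum is at most $\sigma$. Indeed, each $q$ divides some cycle length of a permutation of order $g$, and a product of integers at least $2$ is at least their sum.

Discard the factors $q<100$. Let $f$ be a permutation of $\{1,\dots,\sigma\}$ with one cycle of each remaining length $q$, fixing all other points. Its order $r$ satisfies $g/100!\le r\le g$. Put
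$$J=\Big\lfloor\frac{\sigma\ln\sigma}{200\ln r}\Big\rfloor=\Theta(\sqrt{\sigma\log\sigma}).$$
Then $r^J\le\sigma^{\sigma/200}$, and $J\le\sigma^{0.51}$ for large $\sigma$.

Let $f_1,\dots,f_J$ be independent uniformly random conjugates of $f$. For $a\in\{0,\dots,r-1\}^J$, define
$$\pi_a=f_J^{a_J}\cdots f_1^{a_1}.$$

**Lemma 5.1.** For large $\sigma$ and each fixed $a$, with probability at least $1/2$ we have $\pi_a\ne\pi_{a'}$ for all $a'\ne a$.

*Proof.* Fix $a'\ne a$, and put $b=a-a'\pmod r$ and $X_j=f_j^{b_j}$.

Define $z_0=\mathrm{id}$ and $z_j=f_j^{a_j}z_{j-1}f_j^{-a'_j}$. The permutations $z_j$ and $X_jz_{j-1}$ are conjugate, and both have conjugation-invariant distributions. They therefore have the same distribution. By induction and independence, $z_J=\pi_a\pi_{a'}^{-1}$ is distributed as $X_J\cdots X_1$. It suffices to show that
$$\sum_{b\ne0}\Pr(E_b)=o(1),\qquad E_b=\{X_J\cdots X_1=\mathrm{id}\}.$$

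Call a triple $(j,q,b_j\bmod q)$ *active* if its last entry is nonzero. The active triples determine $b$. There are at most $J\sigma$ possible triples, so at most $\sigma^{2t}$ vectors $b$ have at most $t$ active triples.

Let $U_j$ be the set of points moved by $X_j$. These are independent uniformly random subsets of fixed sizes. Their total size $S$ is the sum of $q$ over the active triples. Let $v=|\bigcup_jU_j|$.

*Two estimates.* For $1\le V\le\min(\sigma,S/2)$, a union bound gives
$$\Pr(v\le V)\le\binom{\sigma}{\lfloor V\rfloor}(V/\sigma)^S\le(eV/\sigma)^{S/2}.\tag{5}$$

For $V\ge\sigma^{0.9}/2$, we claim that
$$\Pr(E_b\text{ and }v>V)\le\sigma^{-V/10}.\tag{6}$$

To prove this, condition on all the $U_j$, with $v>V$. Put $W_j=U_j\setminus\bigcup_{i<j}U_i$ and $m_j=\lfloor|W_j|/2\rfloor$. Reveal $X_J,\dots,X_1$ in that order. The event $E_b$ requires
$$X_j(x)=(X_J\cdots X_{j+1})^{-1}(x)\qquad(x\in W_j),$$
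and the right side is known when $X_j$ is revealed.

Test $m_j$ of these equations in turn. At step $i$, choose $x\in W_j$ outside the at most $2(i-1)$ points appearing in the earlier tests for $X_j$. Let $y$ be its prescribed image. If $y=x$, the test fails.

Otherwise, consider the events $X_j(x')=y$, where $x'$ ranges over the points of $W_j\setminus\{y\}$ not appearing in earlier tests. These events are disjoint. Given that the earlier tests succeeded, they are equally likely, by conjugation with transpositions. There are at least $|W_j|-2i+1\ge m_j-i+1$ of them. So all $m_j$ tests succeed with probability at most $1/m_j!$.

With $m=\sum_jm_j\ge(v-J)/2\ge V/3$, the conditional probability of $E_b$ is at most
$$\prod_j\frac1{m_j!}\le\frac{J^m}{m!}\le(eJ/m)^m\le\sigma^{-0.3m}\le\sigma^{-V/10}.$$
This proves (6). We now sum over three ranges of $S$.

*Range 1: $100\le S\le\sigma^{0.9}$.* On $E_b$, no point lies in exactly one $U_j$, so $v\le S/2$. By (5), $\Pr(E_b)\le(2\sigma^{-1/20})^S$. There are at most $S/100$ active triples, hence at most $\sigma^{S/50}$ vectors $b$ with a given $S$. The total is at most
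$$\sum_{S\ge100}(2\sigma^{-3/100})^S=o(1).$$

*Range 2: $\sigma^{0.9}<S\le\sigma^{1.1}$.* Taking $V=\sigma^{0.9}/2$ in (5) and (6) gives $\Pr(E_b)\le\exp(-\sigma^{0.9})$. At most $J\sigma^{0.3}$ active triples have $q\le\sigma^{0.3}$, and at most $\sigma^{0.8}$ have larger $q$. There are thus at most $\exp(4\sigma^{0.81}\ln\sigma)$ vectors in this range, and their total is $o(1)$.

*Range 3: $S>\sigma^{1.1}$.* Taking $V=\sigma/10$ gives $\Pr(E_b)\le2\sigma^{-\sigma/100}$. There are at most $r^J\le\sigma^{\sigma/200}$ vectors, so the total is again $o(1)$. ∎

### The word

Let $n\ge\sigma!$. Then $\lfloor n/r^J\rfloor\ge\sigma+2$, so we can choose $T\ge3$ such that
$$u_0=1\,2^T\,3\,4\cdots\sigma$$
has length $\lfloor n/r^J\rfloor$. Here $2^T$ denotes $T$ copies of the letter $2$. Define
$$u_j=u_{j-1}\,f_j(u_{j-1})\cdots f_j^{r-1}(u_{j-1})\qquad(1\le j\le J).$$
Then $n/2\le|u_J|\le n$, and $u_J$ is a concatenation of *blocks* $\pi_a(u_0)$, one for each $a$.

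Three consecutive equal letters occur in $u_J$ only within the images of $2^T$. A word $\pi(u_0)$ can therefore occur only as a block. It also determines $\pi$, since $u_0$ contains every letter. By Lemma 5.1, any fixed block occurs only once in $u_J$ with probability at least $1/2$. The same is true of any fixed fragment of length at least $2|u_0|$, because it contains a whole block.

For each $1\le j\le J$, the word $u_J$ is a concatenation of words equivalent to $u_j$, each with period $|u_{j-1}|$. In each of these words, take all fragments that start in its first half and have length
$$2h|u_{j-1}|,\qquad1\le h\le r/4.$$
They stay inside that word and are squares. Different pairs $(j,h)$ give different lengths.

We have specified at least $J\lfloor r/4\rfloor|u_J|/2$ fragments, each of length at least $2|u_0|$. By linearity of expectation, for some choice of $f_1,\dots,f_J$, at least half of them occur only once in $u_J$. These are pairwise distinct as words. Padding to length $n$ gives
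$$SQ_{\rm param}(n,\sigma)\ge\frac{J\lfloor r/4\rfloor\,n}{8}=\Omega\big(g(\sigma)\sqrt{\sigma\log\sigma}\;n\big).$$
This completes the proof of Theorem 3. ∎
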